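# On the Unification Type of Intermediate Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unification type of a finitely axiomatized intermediate logic cannot be computed from its axioms: no algorithm separates the finitary logics from the nullary ones. The proof also yields a finitary and a nullary logic with the same finite frames. Negation is essential for this. For logics with negation-free axioms, we characterize the type by a condition on finite frames, show that it is never infinitary, and compute it from any finite axiomatization of this kind.

## 1 Introduction

A unifier of a formula $A$ in a logic $L$ is a substitution that turns $A$ into a theorem of $L$. Unifiers are compared by generality. According to the existence and size of bases of unifiers, a logic is *unitary*, *finitary*, *infinitary* or *nullary*. This classification comes from equational unification; see [Baader and Snyder, 2001; Baader and Ghilardi, 2011] for surveys.

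The fundamental result for intermediate logics is due to [Ghilardi, 1999]: intuitionistic logic $\mathsf{IPC}$ is finitary, and the logic of the weak excluded middle is unitary. It led to the description of the admissible rules of $\mathsf{IPC}$ in [Iemhoff, 2001]. Later, [Ghilardi, 2004] showed that bounding both depth and branching keeps unification finitary, and gave the first nullary intermediate logics.

Which intermediate logics, then, are finitary? This question is studied in [Dzik, Kost and Wojtylak, 2022]. The authors find the finitary logics scattered among the nullary ones and remark that they cannot separate the two classes. They characterize instead the logics *all of whose extensions* are finitary or unitary. Their criterion involves finitely many finite frames, so it is decidable. They also state that no locally tabular intermediate logic is infinitary, and conjecture that no intermediate logic is.

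On the algorithmic side, [Nutt, 1991] shows that the unification type of an arbitrary equational theory cannot be computed. Many properties of finitely axiomatized intermediate logics, such as the disjunction property, are undecidable [Chagrov and Zakharyaschev, 1993]. Others, such as tabularity and interpolation, are decidable [Chagrov and Zakharyaschev, 1997]. As far as we know, the decision problem for their unification type has remained open. We settle it as follows.

**Theorem A.** *No decidable set of formulas contains every $\varphi$ for which $\mathsf{IPC}+\varphi$ is finitary and no $\varphi$ for which $\mathsf{IPC}+\varphi$ is nullary. Moreover, there are finitely axiomatized intermediate logics, one finitary and one nullary, with the same finite frames.*

In algebraic terms, the unification type of a finitely based variety of Heyting algebras is not computable. Call a formula *positive* if it contains neither $\bot$ nor $\neg$.

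**Theorem B.** *An intermediate logic axiomatized by positive formulas is not infinitary, and it has the finite model property unless it is nullary. Its unification type can be computed from a finite set of positive axioms.*

This proves the conjecture of Dzik, Kost and Wojtylak for positively axiomatized logics, with no assumption of local tabularity. We do not settle it for all intermediate logics.

Several ingredients come from earlier work. Finite bases are obtained by the method of projective formulas of [Ghilardi, 1999]. Our branching axioms are variants of those of [Gabbay and de Jongh, 1974]. Counting along a ladder by substitution, and making a simulation conditional on the failure of a fixed formula, follow [Shehtman, 1978] and [Chagrov and Zakharyaschev, 1993]. Two substitutions are joined by a fresh variable as in [Ghilardi and Sacchetti, 2004], and hypergraphs of large girth are used in the spirit of [Feder and Vardi, 1998].

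### Road map

Section 2 fixes notation and collects known facts. Section 3 introduces a test formula whose unifiers are studied through marked frames; all our nullarity proofs use it. Section 4 defines logics $L_r$ and shows that they are finitary. Section 5 reduces the tiling problem to the problem of telling $L_r$ from a nullary sublogic, which proves Theorem A. Section 6 proves Theorem B.

## 2 Preliminary definitions and facts

We recall unification types (Section 2.1), Kripke models (Section 2.2), canonical models (Section 2.3) and projective formulas (Section 2.4). Section 2.5 states three results from outside logic.

### 2.1 Unification types

The connectives are $\wedge,\vee,\to,\bot$. A *logic* is a consistent set of formulas that contains $\mathsf{IPC}$ and is closed under modus ponens and substitution.

A substitution $\sigma$ is a *unifier* of $A$ in $L$ if $\sigma A\in L$. It is *more general* than $\sigma'$, and $\sigma'$ is an *instance* of it, if for some $\theta$ we have $\theta\sigma p\leftrightarrow\sigma'p\in L$ for all variables $p$ of $A$. A *basis* for $A$ is a set of pairwise incomparable unifiers such that every unifier of $A$ is an instance of one of them.

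The logic $L$ is *nullary* if some unifiable formula has no basis. Otherwise it is *infinitary* if some basis is infinite, *unitary* if every unifiable formula has a one-element basis, and *finitary* in the remaining case.

If $A$ has a basis, then each unifier of $A$ is an instance of a unifier that is *maximal* in the generality preorder.

### 2.2 Kripke models

Frames are posets, and $w$ *sees* $v$ if $w\le v$. We put ${\uparrow}w=\{v:w\le v\}$ and ${\Uparrow}w=\{v:w<v\}$. The minimal points of ${\Uparrow}w$ are the *immediate successors* of $w$.

The *height* $\operatorname{ht}(w)\le\infty$ is the supremum of the sizes of chains in ${\uparrow}w$. A point of height 1 is a *top*, and a point of height 2 is an *edge*. Define
$$\mathsf{bd}_0=\bot,\qquad \mathsf{bd}_j=h_j\vee(h_j\to\mathsf{bd}_{j-1}).$$
The formula $\mathsf{bd}_j$ holds at all points of height at most $j$.

An *$L$-frame* is a frame validating $L$. An *$L$-model* is a model in which all theorems of $L$ are true. Replacing the valuation of an $L$-model by definable upsets gives an $L$-model.

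We write $U^\nabla$ for $U$ with a new root, and call a finite poset $U$ *rootable* if $U^\nabla$ is an $L$-frame. P-morphic images of rootable posets are rootable.

For a finite subformula-closed set $\Sigma$, the *type* $\operatorname{tp}(w)$ is the set of formulas of $\Sigma$ true at $w$. An induction on formulas gives:

> (T) $\operatorname{tp}(w)$ is determined by the variables true at $w$ and by $\bigcap_{v>w}\operatorname{tp}(v)$.

For a set $T$ of subsets of $\Sigma$, put
$$P_T=\bigwedge_{t\subseteq\Sigma,\ t\notin T}\Big(\bigwedge t\to\bigvee(\Sigma\setminus t)\Big).$$
Then $P_T$ holds at $w$ iff all points of ${\uparrow}w$ have their types in $T$.

**Remark 2.1.** If the two-element antichain is rootable, then $L$ is not unitary. Indeed, let $\sigma$ be more general than both $p\mapsto\top$ and $p\mapsto\bot$. Then $\sigma p$ is true in some one-point model and false in another. Adding a root below the two refutes $\sigma(p\vee\neg p)$.

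### 2.3 Canonical models

A *canonical model* of $L$ is the model of all prime $L$-theories in a given *finite* set of variables. The following facts are standard; see [Chagrov and Zakharyaschev, 1997, Chapters 8 and 10] and [Bezhanishvili, 2006, Chapter 3].

- For each $d\ge1$, only finitely many points have height at most $d$, and every other point sees a point of height $d$.
- Every finite upset is definable by a formula.
- If $w\nVdash A$, then some $v\ge w$ refutes $A$ while all points of ${\Uparrow}v$ force $A$. We call such a point $v$ *critical* (for $A$).
- Sending each point of a finite $L$-model to its theory is a p-morphism into the canonical model.

Let $\eta_d$ define the set of points of height at most $d$. After substituting $\eta_j$ for each $h_j$, the formula $\mathsf{bd}_d$ defines the same set. Points of finite height are critical, and finite upsets are $L$-frames.

Conversely, give each point $v$ of a finite $L$-frame its own variable, true exactly on ${\uparrow}v$. This identifies the frame with an upset of a canonical model. Hence statements about critical points apply to all points of finite $L$-frames.

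**Lemma 2.2.** *Let $w$ be critical. Then every point of ${\Uparrow}w$ is seen by an immediate successor of $w$. Moreover, let $d\ge1$ and let $a_1,\dots,a_k$ be distinct immediate successors of $w$. There are formulas $X_i$ such that the sets $D_i=\{v\in{\Uparrow}w:v\nVdash X_i\}$ are pairwise disjoint, $a_i\in D_i$, and:*

- *if $\operatorname{ht}(a_i)\le d$, then $D_i=\{a_i\}$;*
- *otherwise, all points of $D_i$ have height greater than $d$.*

*Proof.* If $w$ is critical for $A$, then ${\Uparrow}w$ is the set of prime theories containing $w\cup\{A\}$. It is closed under intersections of chains, so Zorn's lemma gives the first claim.

Let $i<j$. Then $w\cup\{A\}$ derives a disjunction $B_{ij}\vee B_{ji}$ with $B_{ij}\notin a_i$ and $B_{ji}\notin a_j$. Otherwise it would extend to a prime theory contained in $a_i\cap a_j$, contrary to minimality.

Let $X_i$ be the disjunction of all $B_{ij}$ with $j\ne i$ and of one further formula. If $\operatorname{ht}(a_i)>d$, this formula is $\eta_d$. Otherwise it is $C\to C'$, where $C$ defines ${\uparrow}a_i$ and $C'$ defines ${\Uparrow}a_i$. This implication fails exactly at the points that see $a_i$. ∎

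### 2.4 Projective formulas

A formula $P$ has the *extension property* in $L$ if the following holds for every finite rooted $L$-frame: each valuation on the non-root points that makes $P$ true there extends to the root so that $P$ is true everywhere. The next theorem is due to [Ghilardi, 1999]. We include his argument, since we need it above $\mathsf{IPC}$.

**Theorem 2.3.** *Let $L$ have the finite model property, and let $P$ have the extension property in $L$. Then $P$ has a most general unifier.*

*Proof.* For a set $a$ of variables of $P$, let $\theta_ap$ be $P\to p$ if $p\in a$, and $P\wedge p$ otherwise. In a finite model, passing to the valuation induced by $\theta_a$ leaves the points forcing $P$ unchanged. Any other point $v$ receives those variables of $a$ that hold at all points above $v$ forcing $P$.

List the sets as $a_1,\dots,a_m$, with supersets before subsets, and perform these changes in turn on a model over a finite $L$-frame. We show by induction on height that each point $v$ eventually forces $P$.

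Let $s$ be the first stage after which $P$ holds on ${\Uparrow}v$, and let $a_{s'}$ be the set of variables that the extension property then provides for $v$. If $s\ge1$, some point of ${\Uparrow}v$ received its final valuation at stage $s$. Hence $a_{s'}\subseteq a_s$ and $s'\ge s$. If $v$ does not force $P$ before stage $s'$, it receives exactly $a_{s'}$ at that stage, and then forces $P$.

Thus $\theta=\theta_{a_1}\cdots\theta_{a_m}$ unifies $P$. Since $P\to(p\leftrightarrow\theta p)\in\mathsf{IPC}$, every unifier $\sigma$ of $P$ satisfies $\sigma\theta p\leftrightarrow\sigma p\in L$. ∎

### 2.5 Three combinatorial results

A *tile system* $\tau$ consists of tiles $1,\dots,\kappa$ and two binary relations $R_h,R_v$ on them. A *tiling* is a map $t:\mathbb N^2\to\{1,\dots,\kappa\}$ such that $t(m,n)\,R_h\,t(m+1,n)$ and $t(m,n)\,R_v\,t(m,n+1)$ for all $m,n$.

**Theorem 2.4** [Berger, 1966]**.** *It is undecidable whether a tile system has a tiling.*

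**Theorem 2.5** [Erdős and Hajnal, 1966]**.** *For all $s\ge2$ and $M$ there is a finite $s$-uniform hypergraph without cycles of length at most $4$ in which every $M$-colouring of the vertices has a monochromatic hyperedge.*

A *profile* is a sequence $\pi=(\pi_1\ge\dots\ge\pi_k)$ of positive integers with $k\ge2$. We write $\pi'\le\pi$ if $\pi'$ is no longer than $\pi$ and $\pi'_i\le\pi_i$ for all its indices $i$. Multisets of at least two positive integers are identified with profiles.

**Theorem 2.6** [Higman, 1952]**.** *Every set of profiles has finitely many minimal elements.*

## 3 Marked frames

This section defines the test formula and proves two lemmas about its unifiers. Fix a logic $L$ and a finite set $I$ of at least two *marks*. Put $Q=\bigvee_{i\in I}(z\to x_i)$ and
$$\mathsf{Test}_I=\bigwedge_{i\ne j}(z\to x_i\vee x_j)\ \wedge\ \big((Q\to z)\to Q\big).$$

Given a substitution $\sigma$ and a model, a point is *covered* if it forces $\sigma z$. It *carries* the mark $i$ if it is covered and refutes $\sigma x_i$. Thus $\sigma Q$ fails at $w$ iff for every mark, $w$ sees a point carrying it. The first conjunct says that no point carries two marks. It implies that covered points force $\sigma Q$.

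**Lemma 3.1 (Obstruction).** *Let $\sigma$ unify $\mathsf{Test}_I$. Then no $L$-model has a point $w$ such that all points of ${\Uparrow}w$ are covered and every mark is carried by one of them.*

*Proof.* Such a point would refute $\sigma Q$ and force $\sigma(Q\to z)$. ∎

A *marked frame* is a finite $L$-frame in which some minimal points are given one mark each. We say that $\sigma$ *accepts* it if, under some valuation, all points are covered and the points carrying $i$ are exactly those marked $i$. Acceptance passes to more general substitutions.

Let $\sigma_\bot$ send all variables to $\bot$. It unifies $\mathsf{Test}_I$ and covers no point.

**Lemma 3.2 (Absorption).** *Let $\sigma$ unify $\mathsf{Test}_I$, and let $H$ be a marked frame. Suppose that no unifier more general than $\sigma$ accepts $H$. Then some canonical model has a critical point $w$ such that ${\Uparrow}w$ is a disjoint union of upsets $U$ and $V$, where:*

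1. *all points of $U$ are covered, and $V$ is a copy of an upset of $H$;*
2. *every mark is carried by a point of $U$ or is the mark of a point of $V$;*
3. *no p-morphism from $V$ into a marked frame accepted by $\sigma$ has in its image all the marks that occur in $V$.*

*Proof.* Take the canonical model whose variables are those of $\sigma$, a fresh variable $e$, and one fresh variable for each point of $H$. Regard $H$ as an upset of this model on which $e$ and the variables of $\sigma$ are false. Let $\zeta$ define $H$, and let $\xi_i$ define $H$ without its points marked $i$. Put
$$\sigma'z=(e\wedge\sigma z)\vee(\neg e\wedge\zeta),\qquad \sigma'x_i=(e\wedge\sigma x_i)\vee(\neg e\wedge\xi_i).$$
Substituting $\top$ for $e$ shows that $\sigma'$ is more general than $\sigma$. Also, $\sigma'$ accepts $H$ and unifies the first conjunct of $\mathsf{Test}_I$.

By assumption, $\sigma'$ does not unify the second conjunct. So some point forces $\sigma'(Q\to z)$ and refutes $\sigma'Q$. It then refutes $\sigma'z$ too. Choose $w$ above it that is critical for $\sigma'z$. Then $w\nVdash\sigma'Q$. Let $U$ be the part of ${\Uparrow}w$ forcing $e$, and let $V={\Uparrow}w\cap H$. This gives (1) and (2).

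If (3) failed, we could pull the accepting valuation back to $V$ and keep the old valuation on $U$. As $e$ separates $U$ from $V$ and the upsets of $V$ are definable, this extends to an $L$-model on ${\uparrow}w$. That model contradicts Lemma 3.1. ∎

## 4 The logics $L_r$

This section constructs finitary logics in which a point may have $r+1$ immediate successors only if two of them meet in a particular way. Fix $r\ge2$.

For a formula $C$ and $k\ge1$, put $X=x_0\vee\dots\vee x_k$ and
$$\mathsf{Br}_k(C)=\Big[\bigwedge_i\big((X\to x_i)\to X\big)\wedge\Big(X\to C\wedge\bigwedge_{i\ne j}(x_i\vee x_j)\Big)\Big]\to X.$$

Call $v$ a *witness* against $\mathsf{Br}_k(C)$ if $C$ holds on ${\Uparrow}v$ and the downsets $D_i=\{u\in{\Uparrow}v:u\nVdash x_i\}$ of ${\Uparrow}v$ are nonempty and pairwise disjoint. A witness refutes $\mathsf{Br}_k(C)$. Conversely, in a model without infinite ascending chains, every point refuting $\mathsf{Br}_k(C)$ sees a witness: take a maximal point above it that forces the premise and refutes $X$.

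With indices ranging over $0,\dots,r$, define
$$\psi=\mathsf{Br}_r\Big(\bigwedge_{i\ne j}\neg(y_i\wedge y_j)\wedge\bigwedge_i(\mathsf{bd}_2\to x_i\vee\neg\neg y_i)\Big),$$
$$L_r^-=\mathsf{IPC}+\mathsf{Br}_{r+1}(\top)+\mathsf{Br}_r(\mathsf{bd}_2\to x_0\wedge x_1),\qquad L_r=L_r^-+\psi.$$

Two distinct edges *touch* if they see a common top. A point is *tame* if one of the following holds:

- it has at most $r$ immediate successors;
- it has exactly $r+1$, at most one of them has height greater than 2, and two of them are touching edges.

**Theorem 4.1.** *$L_r$ is finitary.*

*Proof.* By Lemmas 4.2 and 4.3 below, $L_r$ is the logic of the finite frames whose points are all tame. It is not unitary, by Remark 2.1.

Fix a formula $A$. Let $\Sigma_0$ be the set of subformulas of $A$ and $\mathsf{bd}_2$, with $h_1,h_2$ fresh. Take a fresh variable $s_S$ for each set $S$ of subsets of $\Sigma_0$, and let $\Sigma$ be $\Sigma_0$ together with these variables. For a set $T$ of subsets of $\Sigma$, let $P'_T$ be the conjunction of $P_T$ and all formulas
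$$\bigwedge t\to\bigvee(\Sigma_0\setminus t)\vee\neg s_S\qquad(t\subseteq\Sigma_0,\ \mathsf{bd}_2\in t,\ t\notin S).$$
The added conjuncts express the following:

> (∗) If a point forces $\mathsf{bd}_2$ and sees a point forcing $s_S$, then its $\Sigma_0$-type belongs to $S$.

We show that every unifier $\sigma$ of $A$ extends to a unifier of some $P'_T$ that implies $A$ and has the extension property. There are finitely many sets $T$, so Theorem 2.3 then gives a finite basis for $A$.

Let $\mathfrak M$ be the canonical model in the variables of $\sigma$. Put $\sigma h_j=\eta_j$ and $t_0(n)=\{C\in\Sigma_0:n\Vdash\sigma C\}$. Define the *state* of a top $n$ of $\mathfrak M$ as
$$S(n)=\{t_0(n'):n'\le n,\ \operatorname{ht}(n')\le2\}.$$
Let $\sigma s_S$ define the set of tops with state $S$. Put $t(n)=\{C\in\Sigma:n\Vdash\sigma C\}$, and let $T$ be the set of all $t(n)$ with $n$ of finite height.

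A type in $T$ contains exactly one $s_S$ if it contains $h_1$, and none otherwise. Every type in $T$ contains $A$, so $P'_T$ implies $A$. The formula $\sigma P'_T$ holds at all points of finite height, so it belongs to $L_r$ by the finite model property.

For the extension property, take a finite $L_r$-frame with root $w$ and a valuation making $P'_T$ true on ${\Uparrow}w$. Let $a_1,\dots,a_k$ be the immediate successors of $w$. Choose points $n_i\in\mathfrak M$ of finite height with $t(n_i)=\operatorname{tp}(a_i)$. If $a_i$ has height at most 2, it forces $\mathsf{bd}_2$, so $n_i$ also has height at most 2.

Suppose that $k=r+1$, and let $a_1,a_2$ be edges that see a common top $u$. We claim that $n_1,n_2$ can be chosen to see a common top. Write $\operatorname{tp}(u)=t(n)$. Since $u\Vdash\mathsf{bd}_1$, the point $n$ is a top, and so $u\Vdash s_{S(n)}$. By (∗), some $n'\le n$ of height at most 2 has $t_0(n')=\operatorname{tp}(a_1)\cap\Sigma_0$. There are two cases:

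- If $a_1\nVdash h_1$, then neither $t(n')$ nor $\operatorname{tp}(a_1)$ contains any $s_S$.
- If $a_1\Vdash h_1$, then $n'=n$. By persistence, the unique $s_S$ true at $a_1$ is $s_{S(n)}$.

In both cases $t(n')=\operatorname{tp}(a_1)$, and we take $n_1=n'$. We choose $n_2\le n$ in the same way.

Now form the disjoint union of the models ${\uparrow}n_i$. If $k=r+1$, modify it as follows. Below each of $n_1,n_2$ that is a top, put a duplicate with the same valuation. Then identify the copies of $n$ in the first two summands. Finally, add a root at which all variables are false.

All points of the resulting frame are tame. So the theory of its root is a point $m\in\mathfrak M$ of finite height, and $m\le n_i$ for all $i$. Make true at $w$ exactly the variables in $t(m)$. This valuation is persistent, and (T) gives $\operatorname{tp}(w)=t(m)\in T$.

It remains to check (∗) at $w$. Suppose that $w\Vdash\mathsf{bd}_2$, so that $\operatorname{ht}(m)\le2$, and that $w$ sees a point forcing $s_S$. If this point is $w$, then $m$ is a top with state $S$, and $t_0(m)\in S$. Otherwise some $a_i$ sees it. If $n_i=m$, then (∗) at $a_i$ gives $t_0(m)\in S$. If $n_i\ne m$, then $n_i$ is a top and $a_i\Vdash s_{S(n_i)}$. Hence $S=S(n_i)$, and again $t_0(m)\in S$. ∎

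We now prove the two lemmas used above.

**Lemma 4.2.** *Let $w$ be a critical point of a canonical model of a logic $L\supseteq L_r^-$.*

1. *The point $w$ has at most $r+1$ immediate successors. If it has $r+1$, then at most one of them has height greater than 2.*
2. *If $\psi\in L$, then $w$ is tame.*

*Moreover, a finite frame validates $L_r$ iff all its points are tame.*

*Proof.* Apply Lemma 2.2 with $d=2$, and substitute $X_i$ for $x_i$ and $\eta_j$ for $h_j$.

If $w$ has $r+2$ immediate successors, it becomes a witness against $\mathsf{Br}_{r+1}(\top)$. If it has immediate successors $a_0,\dots,a_r$ with $a_0,a_1$ of height greater than 2, it becomes a witness against $\mathsf{Br}_r(\mathsf{bd}_2\to x_0\wedge x_1)$. This proves (1).

For (2), suppose that no two of $a_0,\dots,a_r$ are touching edges. Then those of height at most 2 see pairwise disjoint sets of tops. For such $a_i$, let $y_i$ define the set of tops it sees. For the others, let $y_i$ be $\bot$. Then $w$ is a witness against $\psi$.

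This also proves one direction of the last claim. For the other, note that in a finite frame each set $D_i$ of a witness contains an immediate successor. A tame point is therefore no witness against the axioms of $L_r^-$. If it were a witness against $\psi$, its touching edges would force $\neg\neg y_i$ and $\neg\neg y_j$ for some $i\ne j$. Their common top would then force $y_i\wedge y_j$, which is excluded. ∎

**Lemma 4.3.** *$L_r$ has the finite model property.*

*Proof.* Fix $\Sigma$. We show by downward induction on $|t|$ that each type $t$ realized in the canonical model is realized at the root of a finite $L_r$-frame.

Choose a point $w$ of type $t$ that is critical for $\bigvee(\Sigma\setminus t)$. It is tame, and its immediate successors have larger types. If there are at most $r$ of them, replace them by disjoint finite models given by the induction hypothesis. If there are $r+1$, keep the finite upset generated by those of height at most 2, and replace the remaining one, if any, by a disjoint finite model.

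Add a root with the valuation of $w$. It is tame, and by (T) and Lemma 2.2 it has type $t$. ∎

## 5 The unification type: undecidability

This section proves Theorem A. To a tile system $\tau$ with $\kappa$ tiles we assign a logic $L_\tau$ between $L_r^-$ and $L_r$, where $r=\kappa+6$. Its axioms say that any refutation of $\psi$ comes with a tiling.

Using the variables $y_0,\dots,y_r$ of $\psi$, put
$$N_m=\bigvee_{J\subseteq\{0,\dots,r\},\ |J|=m}\ \bigwedge_{i\notin J}\neg y_i.$$
For a triple of formulas $\bar p=(p_1,p_2,p_3)$, define triples $\alpha\bar p$ and $\beta\bar p$ as follows, where $\{i,j,l\}=\{1,2,3\}$:
$$(\alpha\bar p)_i=N_3\wedge p_i\to N_1\vee p_j\vee p_l,\qquad(\beta\bar p)_i=N_5\wedge p_i\to N_3\vee p_j\vee p_l.$$
For a tile $t$, put
$$\mathsf{Tile}_t(\bar p,\bar q)=N_{5+t}\wedge\bigwedge\alpha\bar p\wedge\bigwedge\beta\bar q\ \to\ N_{4+t}\vee\bigvee\bar p\vee\bigvee\bar q.$$
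For $f:\{1,2,3\}\to\{0,\dots,r\}$, let $\bar y_f=(\neg y_{f(1)},\neg y_{f(2)},\neg y_{f(3)})$.

Now let $\bar p,\bar q$ be fresh variables, and abbreviate $\bigvee\alpha\bar p\vee\bigvee\beta\bar q\vee\psi$ by $\chi$. The logic $L_\tau$ is $L_r^-$ with the following axioms.

- **(A1)** $\bigwedge_f\big(\bigvee\alpha\bar y_f\vee\bigvee\beta\bar y_f\big)\to\psi$.
- **(A2)** $\bigvee\alpha^2\bar p\to\bigvee\alpha\bar p\vee\psi$ and $\bigvee\beta^2\bar q\to\bigvee\beta\bar q\vee\psi$.
- **(A3)** $\bigwedge_t\mathsf{Tile}_t(\alpha\bar p,\beta\bar q)\to\chi$.
- **(A4)** $\mathsf{Tile}_t(\alpha\bar p,\beta\bar q)\vee\mathsf{Tile}_{t'}(\alpha^2\bar p,\beta\bar q)\vee\chi$, for $(t,t')\notin R_h$.
- **(A5)** $\mathsf{Tile}_t(\alpha\bar p,\beta\bar q)\vee\mathsf{Tile}_{t'}(\alpha\bar p,\beta^2\bar q)\vee\chi$, for $(t,t')\notin R_v$.

Each of them follows from $\psi$, so $L_\tau\subseteq L_r$.

**Theorem 5.1 (Reduction).** *The logics $L_\tau$ and $L_r$ have the same finite frames. If $\tau$ has no tiling, then $L_\tau$ is finitary. If $\tau$ has a tiling, then $L_\tau$ is nullary.*

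*Proof.* The first two claims follow from Lemma 5.2 and Theorem 4.1. The third is Lemma 5.3. ∎

*Proof of Theorem A.* The axioms of $L_\tau$ are computable from $\tau$, so a decidable separating set would contradict Theorem 2.4. For the second claim, take $L_r$ and $L_\tau$ for any $\tau$ that has a tiling. ∎

### 5.1 First step: a refutation of $\psi$ yields a tiling

**Lemma 5.2.** *If $\psi\notin L_\tau$, then $\tau$ has a tiling. Every finite $L_\tau$-frame validates $\psi$.*

*Proof.* Let $w$ refute $\psi$ in an $L_\tau$-model. By (A1) and (A2), there is $f$ such that $w$ refutes $\bigvee\alpha^m\bar y_f$ and $\bigvee\beta^m\bar y_f$ for all $m\ge1$. By (A3), for all $m,n\ge0$ there is a tile $t(m,n)$ with
$$w\nVdash\mathsf{Tile}_{t(m,n)}(\alpha^{m+1}\bar y_f,\beta^{n+1}\bar y_f).$$
By (A4) and (A5), $t$ is a tiling.

For the second claim, it suffices to show that a point refuting a component of $\alpha^m\bar y_f$ has height at least $m$. This is clear for $m=1$. A point refuting $(\alpha^{m+1}\bar y_f)_i$ refutes the other two components of $\alpha^m\bar y_f$, with indices $j$ and $l$. So it sees points $v_j,v_l$ at which the respective antecedents are true and the consequents false.

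Here $v_j$ forces $(\alpha^{m-1}\bar y_f)_j$ and refutes $(\alpha^{m-1}\bar y_f)_l$, while $v_l$ does the opposite. So they are incomparable, and both lie strictly above the given point. By induction, they have height at least $m$. ∎

### 5.2 Second step: a tiling makes $L_\tau$ nullary

Fix a tiling $t$. Let $E$ be the poset generated by the following points and relations.

- Tops $u_1,\dots,u_r$, and edges $d_j<u_j$ for $1\le j\le r$.
- Points $a(m,i)$ for $m\ge0$ and $i\in\{1,2,3\}$. Here $a(0,i)$ lies below the $u_j$ with $j\le3$ and $j\ne i$, and $a(m+1,i)$ lies below the $a(m,j)$ with $j\ne i$.
- Points $b(m,i)$, defined in the same way, except that $b(0,i)$ lies below the $u_j$ with $j\le5$ and $j\ne i$.
- *Cells* $e(m,n)$, lying below all $a(m,i)$, all $b(n,i)$, and $u_1,\dots,u_{5+t(m,n)}$. Enumerate the cells as $e_0,e_1,\dots$.
- A chain $c_0>c_1>\cdots$, where $c_n$ lies below $e_n$ and all tops.
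- A point $g$ below all $c_n$, and a root $w_0$ below $g,d_1,\dots,d_r$.

All points other than $g$ and $w_0$ see finitely many points and have at most $r$ immediate successors. In particular, $E$ has no infinite ascending chain.

Let $H_\infty$ be $E\setminus\{g,w_0\}$ with a new minimal point $g_n$ below each $c_n$. Give $g_n$ the mark $0$ and $d_j$ the mark $j$, and put $I=\{0,\dots,r\}$. Let $H_n$ be the upset generated by $d_1,\dots,d_r,g_0,\dots,g_n$. It is finite and its points are tame, so it is a marked frame for $L_\tau$.

**Lemma 5.3.** *$\mathsf{Test}_I$ has no basis in $L_\tau$.*

*Proof.* Suppose it has one. By Lemma 5.5 below, some unifier accepts $H_0$, and hence some maximal unifier $\sigma$ does. By the same lemma and maximality, $\sigma$ accepts every $H_n$. König's lemma gives a valuation on $H_\infty$ that is accepting on each $H_n$.

Let $\Sigma$ be the set of subformulas of $\sigma z$ and all $\sigma x_i$. The types of the $c_n$ decrease, so they are constant from some $n$ on. Transfer the valuation to $E$, giving $g$ the valuation of $g_n$ and making all variables false at $w_0$. By (T), $g$ has the same type as $g_n$.

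So all points of ${\Uparrow}w_0$ are covered, $g$ carries $0$, and $d_j$ carries $j$. By Lemma 5.4, this is an $L_\tau$-model. This contradicts Lemma 3.1. ∎

The rest of this subsection proves the two lemmas just used.

**Lemma 5.4.** *$E$ is an $L_\tau$-frame.*

*Proof.* The set ${\Uparrow}g$ is downward directed. So $w_0$ is the only point $v$ for which ${\Uparrow}v$ has $r+1$ disjoint nonempty downsets. Each of these then contains exactly one of $g,d_1,\dots,d_r$. Since the $d_j$ force $\mathsf{bd}_2$, the frame validates $L_r^-$. Also, $\psi$ can fail only at $w_0$.

It therefore suffices to fix a valuation refuting $\psi$ at $w_0$, and to check (A1)–(A5) at $w_0$ with their outermost implications read classically.

Let $d_j\in D_{i(j)}$. The map $j\mapsto i(j)$ is injective, and $u_j$ forces $y_{i(j)}$ and no other $y_i$. Hence $N_m$ holds exactly at the points that see at most $m$ tops. The points seeing two or three tops are the $a(m,i)$. Those seeing four or five are the $b(m,i)$. For a tile $t'$, those seeing $5+t'$ tops are the cells $e(m,n)$ with $t(m,n)=t'$.

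For (A1), take $f(j)=i(j)$. Then $a(0,j)$ refutes $(\alpha\bar y_f)_j$, and $b(0,j)$ refutes $(\beta\bar y_f)_j$.

Call $\{a(m,1),a(m,2),a(m,3)\}$ *level $m$*. Say that a triple $\bar p$ *names* this level if, for some enumeration $v_1,v_2,v_3$ of it, $p_i$ fails exactly at the points that see $v_i$. In that case $\alpha\bar p$ names level $m+1$, directly from the definitions.

We claim that if $w_0\nVdash\bigvee\alpha\bar p$, then $\alpha\bar p$ names a level. There are $a$-points $v_1,v_2,v_3$ such that $v_i$ forces $p_i$ and neither of the other two components. They are pairwise incomparable. The only incomparable pairs from different levels are $a(m,i),a(m+1,i)$, and every other $a$-point is comparable with a member of such a pair. So the $v_i$ form a level.

A point of an earlier level is seen by two of the $v_i$, so it forces two components of $\bar p$. A point of a later level sees two of the $v_i$, so it forces none. Thus $v_i$ is the only $a$-point forcing $p_i$ alone, and the claim follows. The same holds for $\beta$ and the $b$-points. This proves (A2).

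Finally, suppose that $w_0\nVdash\chi$, and let $\alpha\bar p$ and $\beta\bar q$ name levels $m$ and $n$. Then $\mathsf{Tile}_{t'}(\alpha\bar p,\beta\bar q)$ fails at $w_0$ iff some cell with tile $t'$ sees all points of these two levels and no point of the next ones. This happens iff $t(m,n)=t'$. Now (A3) is immediate, and (A4) and (A5) hold because $t$ is a tiling. ∎

**Lemma 5.5.** *Let $\sigma$ be $\sigma_\bot$, or a unifier of $\mathsf{Test}_I$ that accepts $H_0$. Then for every $n$, some unifier more general than $\sigma$ accepts $H_n$.*

*Proof.* Otherwise, take $w,U,V$ from Lemma 3.2. The marks determine $r+1$ disjoint nonempty downsets of ${\Uparrow}w$. By Lemmas 2.2 and 4.2(1), $w$ has exactly one immediate successor for each mark and no others, and at most one of them has height greater than 2.

Suppose that no $g_m$ lies in $V$. Then $U$ carries the mark $0$, so $\sigma\ne\sigma_\bot$. Also, $V$ is generated by some of the $d_j$. Its inclusion into $H_0$ contradicts Lemma 3.2(3).

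So some $g_m$ lies in $V$. It has height greater than 2, so the other immediate successors of $w$ have height at most 2. Thus ${\uparrow}w$ is a finite $L_\tau$-frame. By Lemmas 5.2 and 4.2, all its points are tame. In particular, two immediate successors of $w$ are touching edges. No two of the $d_j$ touch, so these edges lie in $U$. Again $\sigma\ne\sigma_\bot$, so $\sigma$ accepts $H_0$.

Let $V'$ be the upset of $H_0$ generated by $g_0$ and the $d_j$ that lie in $V$. The root of $(U\sqcup V')^\nabla$ is tame because of the touching edges in $U$, so this is an $L_\tau$-frame. Keep the valuation on $U$, use an accepting valuation on $V'$, and make all variables false at the root. The resulting model contradicts Lemma 3.1. ∎

## 6 Positive axioms: characterization and decidability

This section proves Theorem B.

**Convention.** Throughout this section, $L$ is axiomatized over $\mathsf{IPC}$ by positive formulas.

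Deleting a proper upset from an $L$-frame gives an $L$-frame. Indeed, extend a valuation by making all variables true on the deleted part. This does not change the truth of positive formulas at the remaining points.

For a profile $\pi$ and $h\ge0$, define a poset $S_h(\pi)$ as follows. Start with a chain $c_1>c_2>\cdots$. For each $i$, let $m_i=\min(h,\pi_i-1)$, and attach below $c_{m_i}$ a new chain of $\pi_i-m_i$ points, the $i$-th *leg*. The leg is left unattached if $m_i=0$. Discard the $c_j$ that no leg sees.

Thus $S_0(\pi)$ is a disjoint union of chains. At the other extreme is the *comb* $C(\pi)=S_{\pi_1-1}(\pi)$, whose legs are single points. Let $Y$ be the set of profiles $\pi$ for which $C(\pi)$ is rootable.

**Theorem 6.1 (Characterization).** *The following are equivalent.*

1. *$L$ is not nullary.*
2. *For every $\pi\in Y$ and all finite rooted $L$-frames $F_i$ of height $\pi_i$, the disjoint union of the $F_i$ is rootable.*
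3. *$L$ has the finite model property and is unitary or finitary.*

*If these hold, then $L$ is unitary iff $Y=\emptyset$.*

*Proof.* Lemma 6.2 gives (1)⇒(2), Lemma 6.6 gives (2)⇒(3), and (3)⇒(1) is trivial.

Assume these conditions. If $Y=\emptyset$, then by Lemma 6.7 the finite rooted $L$-frames are chains. Every unifiable formula then has the extension property, since it is true in some one-point model and a root can copy the valuation of its immediate successor. So $L$ is unitary by Theorem 2.3. If $Y\ne\emptyset$, then (2) and deletion show that the two-element antichain is rootable, and Remark 2.1 applies. ∎

*Proof of Theorem B.* Combine Theorem 6.1 with Theorem 6.8 below. ∎

### 6.1 Necessity of the frame condition

In this subsection, $L$ is not nullary.

**Lemma 6.2.** *Condition (2) holds.*

*Proof.* By Lemma 6.4, it holds for a profile $\pi$ as soon as $S_0(\pi)$ is rootable. We prove the latter for $\pi\in Y$ by induction on $\pi_1$. If $\pi_1=1$, then $S_0(\pi)=C(\pi)$.

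Let $\pi_1=m\ge2$, and obtain $\pi^-$ by lowering the parts equal to $m$ to $m-1$. Then $\pi^-\in Y$: in $C(\pi)$, merge $c_{m-1}$ with $c_{m-2}$, or delete it if $m=2$. By induction, $S_0(\pi^-)$ is rootable. Deletion and p-morphic images then show that $Y$ contains all profiles below $\pi^-$.

Let $F$ be a finite rooted $L$-frame of height $d<m$. The induction hypothesis for $(d,1)$ shows that $F$ together with an isolated point is rootable. Deleting that point shows that $F^\nabla$ is an $L$-frame.

So the assumptions of Lemma 6.5 hold. Applying it for $h=m-1,\dots,1$ shows that $S_0(\pi)$ is rootable. ∎

Both lemmas used here rest on the following principle.

**Lemma 6.3 (Transfer).** *Let $F,F'$ be marked frames whose minimal points are marked bijectively by $I$. Suppose that for every $m$ there is a marked frame $H$, containing all marks, such that:*

- *(a) for every choice of one point of $H$ for each mark, some p-morphism $H\to F$ sends each chosen point to the point with the same mark;*
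- *(b) for every valuation of $m$ variables on $H$, there is a valuation on $F'$ under which each marked point has the theory of a point of $H$ with the same mark.*

*If $F'$ is rootable, then so is $F$.*

*Proof.* Suppose that $F$ is not rootable. Then some unifier of $\mathsf{Test}_I$ accepts $F$, since otherwise Lemma 3.2 for $\sigma_\bot$ would give a point $w$ with ${\Uparrow}w\cong F$.

Let $\sigma$ be a maximal unifier accepting $F$, and choose $H$ for the number of variables of $\sigma$. By (a), condition (3) of Lemma 3.2 fails for every upset of $H$. So $\sigma$ accepts $H$, by maximality. By (b), there is a valuation under which $F'$ is covered and carries all marks. By Lemma 3.1, $F'$ is not rootable. ∎

The next lemma generalizes an observation of [Ghilardi, 2004] about a frame of height 3.

**Lemma 6.4.** *Let $G$ be a finite rooted $L$-frame, $K$ a chain of the same height, and $W$ a nonempty finite poset. If $K\sqcup W$ is rootable, then so is $G\sqcup W$.*

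*Proof.* Use induction on $|G|$, and assume that $G$ is not a chain. Let $y,y'$ be distinct points of equal height, with this height as small as possible. The points of smaller height form a chain $Z$, and ${\Uparrow}y={\Uparrow}y'=Z$. Merging $y$ and $y'$ gives an $L$-frame $G'$ of the same height. By induction, $G'\sqcup W$ is rootable.

Given $m$, put points $y_0,\dots,y_{2^m}$ immediately below $Z$. For all $s<t$, add a private copy of $G\setminus(Z\cup\{y,y'\})$, with $y_s,y_t$ in the roles of $y,y'$. Give the roots of all these copies one mark. Let $H$ be the disjoint union of this frame with $W$, whose minimal points get the other marks.

We apply Lemma 6.3 to $G\sqcup W$ and $G'\sqcup W$. Two of the $y_s$ have the same valuation, and merging them in their copy gives (b).

For (a), let the chosen root belong to the copy $(s,t)$. Fix $Z$ and $W$. Send $y_n$ to $y$ if $n\le s$, and to $y'$ otherwise. Map the copies $(s',t')$ with $s'\le s<t'$ identically onto $G$. In any other copy, $y_{s'}$ and $y_{t'}$ have the same image, and we send all private points to that image. These points see all of $Z$, so the map is a p-morphism. ∎

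**Lemma 6.5.** *Let $1\le h<\pi_1$, let $J=\{i:\pi_i>h\}$, and let $\ell=|J|$. Assume that the profile consisting of $\ell$ copies of $h$ lies in $Y$ if $\ell\ge2$, and that all finite rooted $L$-frames of height less than $\pi_1$ are rootable. If $S_h(\pi)$ is rootable, then so is $S_{h-1}(\pi)$.*

*Proof.* If $\ell=1$, the two posets are isomorphic. So let $\ell\ge2$.

Obtain $F$ from $S_{h-1}(\pi)$ by adding a point $c$ with ${\Uparrow}c=\{c_1,\dots,c_{h-1}\}$, placed above the point of height $h+1$ of each leg $i\in J$. Merging $c$ with $c_{h-1}$, or deleting it if $h=1$, gives back $S_{h-1}(\pi)$. So it suffices to apply Lemma 6.3 to $F$ and $F'=S_h(\pi)$, with the lowest point of leg $i$ marked $i$.

Given $m$, take an $\ell^2$-uniform hypergraph from Theorem 2.5 with $M=2^m$. Split each hyperedge into $\ell$ *blocks* of size $\ell$, indexed by $J$. The frame $H$ consists of:

- the chain $c_1,\dots,c_{h-1}$ and the legs $i\notin J$, as in $F'$;
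- the vertices of the hypergraph, placed immediately below this chain;
- for each block of index $i$, a chain of $\pi_i-h$ points below all vertices of the block, with its lowest point marked $i$.

By the two assumptions, $H$ is an $L$-frame. Merging the vertices of a monochromatic hyperedge gives (b).

For (a), let $B_i$, for $i\in J$, be the chosen blocks. Blocks within one hyperedge are disjoint, so the blocks also form a hypergraph without cycles of length at most 4. Call two vertices *linked* if some block contains both. For $i\ne j$ there are two cases:

- If $B_i$ and $B_j$ meet, they do so in one vertex, and there is no link between their remaining vertices.
- If they are disjoint, at most one block meets both, and it meets each in one vertex.

So removing at most one vertex from each of $B_i,B_j$ destroys all links between them. After doing this for all pairs, each $B_i$ retains a vertex $v_i$. The $v_i$ are distinct, and no block contains two of them.

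Define a map $H\to F$ as follows. Fix $c_1,\dots,c_{h-1}$ and the legs outside $J$. Send $v_i$ to the point of height $h$ of leg $i$, and all other vertices to $c$. Send the chain of $B_i$ isomorphically onto the rest of leg $i$. Send the whole chain of any other block containing $v_i$ to the point of height $h+1$ of leg $i$. Send all remaining chains to $c$.

This is a p-morphism onto $F$. So $F$ is an $L$-frame, and (a) holds. ∎

### 6.2 Sufficiency of the frame condition

**Lemma 6.6.** *Condition (2) implies condition (3).*

*Proof.* As in the proof of Lemma 6.2, (2) implies that $Y$ is downward closed. It also implies that a finite rooted $L$-frame is rootable if its height is at most $\pi_1$ for some $\pi\in Y$.

*Finite model property.* We use the induction of Lemma 4.3. Let $w$ be the critical point of type $t$. We may assume that it has infinite height, since otherwise ${\uparrow}w$ will do.

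Suppose that $w$ has at least two immediate successors. Choose immediate successors $a_1,\dots,a_k$, with $k\ge2$, whose types have the same intersection as all the types in ${\Uparrow}w$. Realize $\operatorname{tp}(a_i)$ at the root of a finite $L$-frame $F_i$, taking ${\uparrow}a_i$ whenever this is finite. By Lemma 6.7, the heights of the $F_i$ form a profile in $Y$. By (2), we can add a root with the valuation of $w$, and it has type $t$.

Suppose that $w$ has one immediate successor. It is enough to show that $Y$ has profiles with arbitrarily large parts, for then we can add a root to any finite model of the successor's type. In a canonical model in $n$ variables, a point of finite height with just one immediate successor forces fewer variables than that successor. So there are at most $n$ such steps in a row. Since $w$ sees points of every finite height, there are points of arbitrarily large finite height with at least two immediate successors. Now apply Lemma 6.7.

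*Finite bases.* By Theorem 2.6, some $d\ge1$ bounds all parts of the minimal profiles outside $Y$. So a profile lies in $Y$ whenever the result of cutting its parts down to $d$ does.

Fix $A$, and let $\Sigma$ be the set of subformulas of $A$ and $\mathsf{bd}_d$, with the $h_j$ fresh. Extend a unifier $\sigma$ of $A$ by $\sigma h_j=\eta_j$, and define $t(n)$ and $T$ as in Theorem 4.1. Then $\sigma$ unifies $P_T$, and $P_T$ implies $A$. As there, it suffices to prove the extension property for $P_T$.

Let the root have immediate successors $a_1,\dots,a_k$. If $k=1$, copy the valuation of $a_1$. Otherwise, choose points $n_i$ of finite height with $t(n_i)=\operatorname{tp}(a_i)$. The formulas $\mathsf{bd}_j$ ensure that
$$\min(\operatorname{ht}(n_i),d)\le\operatorname{ht}(a_i).$$
If $k\ge2$, then Lemma 6.7 and the choice of $d$ show that the heights of the $n_i$ form a profile in $Y$. So the disjoint union of the ${\uparrow}n_i$ is rootable; this also holds for $k=0$. Make all variables false at the new root, and let $m$ be its theory. By (T), the variables in $t(m)$ give the required valuation. ∎

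**Lemma 6.7.** *Let $w$ be critical, let $a_1,\dots,a_k$ be distinct immediate successors of $w$, and let $\pi$ be a profile of length $k$ with $\pi_i\le\operatorname{ht}(a_i)$. Then $\pi\le\pi'$ for some $\pi'\in Y$.*

*Proof.* Let $d$ exceed $\pi_1$ and all finite heights among the $a_i$. Take the sets $D_i$ from Lemma 2.2. Collapse each $D_i$ to a point, and send every other $v\in{\Uparrow}w$ to $c_{\min(\operatorname{ht}(v),d)}$.

This is a p-morphism of ${\Uparrow}w$ onto a comb $C(\pi')$, in which $D_i$ becomes a leg of height $\min(\operatorname{ht}(a_i),d+1)$. If the lowest $c_j$ in the image is seen by none of these legs, it counts as one more leg. Thus $\pi\le\pi'$. The preimages of upsets of $C(\pi')^\nabla$ are definable in ${\uparrow}w$, so $C(\pi')^\nabla$ is an $L$-frame. ∎

### 6.3 Decidability

**Theorem 6.8.** *Given a positive formula $\varphi$ with $L=\mathsf{IPC}+\varphi$, one can decide whether condition (2) holds and whether $Y=\emptyset$.*

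*Proof.* Let $\varphi$ have $n$ variables, and put $d=n+2$ and $K=d\cdot2^n$. Call a profile *small* if it has at most $K$ parts, each at most $d$. We need two observations.

First, every $\pi\notin Y$ lies above a small profile outside $Y$. Take a valuation refuting $\varphi$ on $C(\pi)^\nabla$. Merge the points $c_j$ that have equal valuations, which leaves at most $n+1$ of them. Then merge legs with the same valuation and the same points above them, as long as two legs remain. The resulting comb has a small profile below $\pi$, and $\varphi$ is still refuted.

Second, let $\hat\pi$ consist of the first $K$ parts of $\pi$, or all of them if there are fewer, each cut down to $d$. Then $\pi\in Y$ implies $\hat\pi\in Y$. To see this, merge all $c_j$ with $j\ge d-1$. Then merge each unwanted leg with a retained leg or a point $c_j$ of the same height. Also, every small profile below $\pi$ is below $\hat\pi$.

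Hence $Y$ is empty iff it contains no small profile, and it is downward closed iff its small part is. Both can be checked on finitely many finite frames. If $Y$ is not downward closed, then (2) fails. So assume that it is. By the first observation, membership in $Y$ is unaffected by cutting parts down to $d$.

Let $\mathcal T$ be the least class of finite trees that contains the one-point tree and contains $(T_1\sqcup\dots\sqcup T_k)^\nabla$ whenever the $T_i$ lie in $\mathcal T$ and their heights form a profile in $Y$. For $k=1$, we require instead that $(\operatorname{ht}(T_1),1)\in Y$.

If (2) holds, then all trees in $\mathcal T$ validate $\varphi$, by induction. Conversely, let $\pi$ and $F_i$ be as in (2). By Lemma 6.7, the tree unravelling of $(\bigsqcup_iF_i)^\nabla$ along immediate successors belongs to $\mathcal T$, and it maps p-morphically onto that frame. So (2) holds iff $\mathcal T$ validates $\varphi$.

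Let $\Sigma$ be the set of subformulas of $\varphi$. Consider the pairs $(\operatorname{tp}(w),\min(\operatorname{ht}(w),d))$ realized at roots $w$ of models on trees in $\mathcal T$. By (T), the pair of a root is determined by its valuation and the set of pairs of its children. Children with repeated pairs can be dropped, since $Y$ is downward closed. So the set of realized pairs is the least fixed point of a computable operator on a finite set. It remains to check whether all its types contain $\varphi$. ∎

The deletion of upsets used throughout this section is not available for arbitrary axioms. Our methods therefore leave the following question of Dzik, Kost and Wojtylak open.

**Question 1.** Is there an infinitary intermediate logic?
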